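\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}\newtheorem*{remark}{Remark}
\theoremstyle{definition}\newtheorem*{definition}{Definition}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\hgt}{ht}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\V}{\mathbb V}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\ball}{\mathfrak B}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title{The Register Function and Horton's Law for\\
High-Dimensional Spanning Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

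\begin{document}
\maketitle

\begin{abstract}
In a random binary tree, the number of branches drops by a factor $4$ from one
value of the register function (or Horton--Strahler number) to the next. We prove
the same law for the uniform spanning forest of $\Z^d$ in every dimension $d\ge5$,
where subtrees compete for space and no recursive decomposition is available. The
density of $r$-branches is $\beta4^{-r}$ up to an exponentially small relative
error, and the side branching (Tokunaga) coefficients tend to $2^{j-1}$.

We also determine the limit law of the register function of a large subtree, and
its mean up to $o(1)$. Both agree with the classical results for binary trees,
including the periodic fluctuation.
\end{abstract}

\section{Introduction}

A binary tree is reduced by erasing its leaves and contracting the chains left
behind. The number of reductions that it admits is its register function, and the
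parts that become leaves after $r$ reductions are its $r$-branches. For generating
functions, a reduction amounts to the substitution $z\mapsto z^2/(1-2z)^2$. Hackl,
Heuberger and Prodinger~\cite{HHP} used this to analyze the number of $r$-branches
in a random binary tree with $n$ inner nodes. For fixed $r$, its mean is
\[ \frac{n}{4^r}+O(1). \]
Geometric decay of this kind is called Horton's law, and it was first observed in
rivers. A river network, however, fills space, so its subtrees are not independent.

Our aim is to prove Horton's law, with its exact ratio, for a standard random
network that does fill space: the uniform spanning forest of $\Z^d$, $d\ge5$.
Section~\ref{sec:results} introduces the model and states the results.

The argument rests on the fact that a forest has as many leaves as junctions. Let
$B_{r,r'}$ be the density of ordered pairs of siblings with register functions at
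least $r$ and at least $r'$. Counting the leaves of the reduced forest in two ways
gives $B_{r,r}\approx2B_{r+1,r}$. If $B_{r,r'}$ factorizes, it follows that
$B_{r+1,r+1}\approx B_{r,r}/4$. The work lies in proving the factorization, since
the register function depends on all scales down to single vertices.

Section~\ref{sec:tools} describes how to resample the forest along a random walk.
Section~\ref{sec:conc} shows that occurrences of thin subtrees are concentrated,
and Section~\ref{sec:merge} deduces the factorization for all properties that such
subtrees certify. Section~\ref{sec:apriori} provides the bounds needed to apply
this to the register function, and Section~\ref{sec:proofs} completes the proofs.

\section{Spanning Forests and the Register Function}\label{sec:results}

Fix $d\ge5$. Take a uniform spanning tree of a box in $\Z^d$ whose exterior is
identified to one vertex, and orient it towards this vertex. As the box grows, the
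tree converges in law to the \emph{uniform spanning forest} $F$. This forest is
translation invariant and ergodic, and each of its components has one
end~\cite{Pem,BLPS}.

Every vertex $v$ has one \emph{arrow}, which points to its parent. Following the
arrows gives the \emph{future} $\Gamma_v=(\Gamma_v(i))_{i\ge0}$. The vertices whose
future contains $v$ form a finite tree $T_v$ rooted at $v$, the \emph{past} (or
basin) of $v$. Its height is denoted by $\hgt(v)$. Two vertices are
\emph{incomparable} if neither is in the past of the other.

A vertex without children has $\Reg(v)=0$. Otherwise, $\Reg(v)$ is the largest
value among the children, increased by one if at least two children attain it. The
register function of a rooted tree is the value at its root. It is at least $r$ if
and only if the tree contains a subdivided complete binary tree with $2^r$ leaves.

The parameter goes back to Horton~\cite{Horton}, and Shreve~\cite{Shreve} found the
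ratio $4$ for random binary trees. Their mean register function was determined by
Flajolet, Raoult and Vuillemin~\cite{FRV} and by Kemp~\cite{Kemp}. Galton--Watson
trees are treated in~\cite{BWW,BDR,Khanfir} and Kingman's coalescent
in~\cite{KZ17}; see~\cite{KZ20} for a survey. All of these models have a recursive
structure. Lattice models of rivers, spanning trees among them, have been studied
by simulation~\cite{MS,DR}. We know of no earlier determination of the Horton ratio
for a spanning forest of a lattice.

In high dimensions, the height and size of $T_0$ have the same tail exponents as
for a critical Galton--Watson tree~\cite{Hutch}, and spanning trees of tori
converge to the continuum random tree~\cite{PR,ANS}. Such results do not control
the register function. For example, grafting a complete binary tree with $n^{0.9}$
leaves onto a random binary tree of size $n$ leaves the scaling limit unchanged,
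but raises the register function from about $0.5\log_2n$ to about $0.9\log_2n$.

\subsection{$r$-branches}

An $r$-branch is a maximal chain of vertices with register function $r$. Let $b_r$
be the probability that the origin is the first vertex of an $r$-branch. By
ergodicity, this is almost surely the number of $r$-branches per lattice site. Put
$q_r=\P(\Reg(0)\ge r)$. Finally, let $t_{r,j}$ be the expected number of pairs
$(u,v)$ of children of the origin with $\Reg(u)=r+j$ and $\Reg(v)=r$.

\begin{theorem}\label{thm:horton}
For every $d\ge5$ there are constants $a,\beta,c>0$ such that, as $r\to\infty$,
\[ b_r=\frac{\beta}{4^r}\bigl(1+O(2^{-cr})\bigr),\qquad
   q_r=\frac{a}{2^r}\bigl(1+O(2^{-cr})\bigr). \]
Moreover, $t_{r,j}/b_{r+j}\to2^{j-1}$ for every fixed $j\ge1$.
\end{theorem}

\begin{remark}
The mean length $(q_r-q_{r+1})/b_r$ of an $r$-branch is therefore asymptotic to a
multiple of $2^r$, which is Horton's law of stream lengths. The last statement is
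Tokunaga's law for the mean number of $r$-branches that flow into an
$(r+j)$-branch.
\end{remark}

\subsection{The register function of a large past}

The constant $\beta$ is the only trace of the lattice in the next result.

\begin{theorem}\label{thm:law}
Let $d\ge5$ and $\Theta(y)=2\sqrt{\pi y}\sum_{j\ge1}e^{-\pi^2j^2y}$. As
$n\to\infty$, uniformly in $r$,
\[ \P\bigl(\Reg(0)<r\bigm||T_0|>n\bigr)=\Theta(\beta n/4^r)+o(1). \]
Furthermore,
\[ \E\bigl(\Reg(0)\bigm||T_0|>n\bigr)=\log_4(\beta n)+\log_2\pi+\frac12
   -\frac{\gamma_E}{2\log2}+\psi(\log_4(\beta n))+o(1), \]
where $\gamma_E$ is Euler's constant and, with $\chi_k=2\pi ik/\log2$,
\[ \psi(x)=-\frac1{\sqrt\pi\log2}\sum_{k\ne0}\pi^{-\chi_k}\,
   \Gamma\Bigl(\frac{1+\chi_k}2\Bigr)\zeta(1+\chi_k)\,e^{-2\pi ikx}. \]
\end{theorem}

\begin{remark}
With $a=1$ and $\beta=1/2$, these are the formulas for the critical binary
Galton--Watson tree. We do not compute $a$ and $\beta$ for the lattice. The method
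needs $d\ge5$ and does not cover the critical dimension $d=4$.
\end{remark}

\section{Redirecting the Forest Along a Random Walk}\label{sec:tools}

\subsection{Conventions and known facts}

Let $N$ be a large parameter. A quantity is \emph{negligible} if it is $O(N^{-K})$
for every $K$. An event holds \emph{with overwhelming probability} (w.o.p.) if its
complement has negligible probability. We write $U\prec V$ if, for every
$\kappa>0$, we have $U\le N^\kappa V$ w.o.p. These notions do not change when $N$ is
replaced by a fixed positive power.

All lengths are bounded by powers of $N$, and all estimates are uniform in them. By
translation invariance, a statement that holds w.o.p.\ at the origin holds w.o.p.\
at all vertices within polynomial distance. A bound $U\prec N^x$ for a polynomially
bounded $U\ge0$ passes to conditional expectations, by Markov's inequality. We omit
roundings and, inside proofs, negligible additive terms. An $O(\cdot)$ in an
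exponent has a constant that depends only on $d$.

We write $Q(x,\rho)$ for Euclidean balls and $\ball(x,t)$ for balls in the graph
distance of $F$. A \emph{walk} is a simple random walk. Its transition
probabilities and Green function satisfy
\[ p_t(x,y)\le Ct^{-d/2},\qquad G(x,y)\le C(1+|x-y|)^{2-d},\qquad
   \sum_zG(0,z)^2<\infty, \]
and its first $t$ steps have diameter $\prec\sqrt t$. Each vertex carries an
independent uniform \emph{label} in $[0,1]$. Small labels play the role of the
ghost field in percolation~\cite{AB}.

For $W\subseteq\Z^d$, define $F_W$ like $F$, but with $W$ identified with the
exterior of the box. Vertices of $W$ have no arrow, and each is the root of a tree
of $F_W$. We use the following results.

\begin{enumerate}[(F1)]
\item \emph{Wilson's algorithm}~\cite{Wilson,BLPS}. The path from $z$ in $F_W$ is
  the loop erasure of a walk stopped on $W$. Given this path $\eta$, the other
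  arrows have the law of $F_{W\cup\eta}$. In finite volume, the walks may read
  their steps from independent stacks of arrows at the vertices, and the resulting
  forest does not depend on the order of the starting points.
\item \emph{Negative dependence} (\cite{FM}; see \cite[Chapters 4 and 10]{LP}). The
  unoriented edges of $F_W$ are negatively associated. If $W\subseteq W'$, there is
  a coupling with $F_{W'}\subseteq F_W$ as unoriented edge sets.
\item \emph{Volume and displacement} (Barlow and J\'arai
  \cite[Sections 3--5]{BJ}). There are $c,C>0$ such that, for $t,\lambda\ge1$, each
  of the following has probability at most $C\exp(-c\lambda^c)$:
  $|\ball(0,t)|\ge\lambda t^2$; $|\ball(0,t)|\le t^2/\lambda$; $\Gamma_0$ leaves
  $Q(0,t)$ in fewer than $t^2/\lambda$ steps. Consequently
  $t^2\prec|\ball(0,t)|\prec t^2$, and $\ball(0,t)$ has Euclidean diameter
  $\prec\sqrt t$.
\end{enumerate}

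By translation invariance, the expected number of vertices at depth $t$ in $T_0$
with a given property is the probability that the origin has this property. If
$\hgt(0)\ge t$, then (F3), applied at the middle of a path of length $t$, shows
that $T_0$ has $\succ t^2$ vertices within depth $t$. On the other hand, it has
$\prec t^2$ vertices at depths between $t$ and $2t$. Taking expectations gives
\begin{equation}\label{eq:height}
  \P(\hgt(0)\ge t)=t^{-1}N^{o(1)}.
\end{equation}

\subsection{The redirection}

Let $X$ be a path that visits each vertex finitely often. The forest $F^X$ is
obtained from $F$ by giving each vertex of $X$ the arrow along which $X$ last
leaves it. If $X$ is finite, its endpoint gets no arrow.

The next statement is a form of the Markov chain tree theorem, and the proof uses
the chain of Anantharam and Tsoucas~\cite{AT}. See~\cite{CGLL} for a related
stationarity property.

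\begin{proposition}\label{prop:redirect}
Let $X$ be a walk from $x\notin W$, stopped on $W$ and independent of $F_W$. Let
$\sigma$ be the time of its last visit to $x$. Then $F_W^X$ has the law of $F_W$,
and $F_W^{X[0,\sigma]}$ has the law of $F_{W\cup\{x\}}$. The path from $x$ in
$F_W^X$ is the loop erasure of $X$.
\end{proposition}

\begin{proof}
By transience it suffices to work in a finite box, with $W$ and the exterior
identified to a vertex $\partial$. Let the walk jump from $\partial$ back to $x$.
Consider the chain on spanning trees oriented towards the walker, in which a step
from $u$ to $v$ adds the arrow $u\to v$ and deletes the arrow at $v$. The product of
the transition probabilities along the arrows is an invariant measure~\cite{AT}. It
is uniform on the trees rooted at $\partial$. It is also uniform on the trees rooted
at $x$, which correspond to forests rooted at $\{\partial,x\}$.

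The chain observed at its visits to $\partial$ therefore preserves the uniform law.
During one excursion from $\partial$, the expected number of visits to a tree rooted
at $x$ is proportional to its invariant measure. The probability that such a visit
is the last one to $x$ does not depend on the tree. This gives the second
assertion. The third is the definition of loop erasure.
\end{proof}

The loop $X[0,\sigma]$ contains a given vertex $z$ with probability at most
$G(x,z)^2$. It is longer than $t$ with probability at most $Ct^{1-d/2}$.

\begin{corollary}\label{cor:wire}
\begin{enumerate}[(a)]
\item For finite $W$, one can couple $F$ and $F_W$ so that their arrows agree
  outside a set $D\supseteq W$ that is independent of $F$ and has $\E|D|\le C|W|$.
\item Fix rooted trees with $p$ leaves in total, and prescribe distinct images in
  $W$ for their roots. The expected number of embeddings into $F_W$ is at most
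  $C^p$. The same holds for embeddings of one tree into $T_0$.
\item Let $\eta$ be a self-avoiding path of $t$ steps from $0$, and let $\mathcal E$
  depend on finitely many labels and arrows outside $\eta$. Then
  $\P(\Gamma_0[0,t]=\eta,\ F\in\mathcal E)\le w(\eta)\P(F_\eta\in\mathcal E)$,
  where $\sum_\eta w(\eta)\le C$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Add the vertices of $W$ one by one, and let $D$ be the union of the loops.

(b) Obtain $F_{\{v\}}$ from $F$ and an independent loop. Consider a vertex at depth
$t$ in the tree of $v$, and let $z$ be the first loop vertex on its path. Its depth
in $T_z$ is determined by $t$, $z$ and the loop. Each $z$ thus contributes at most
one vertex on average, and the expected total is at most $C$. By (F2), the same
bound holds in $F_W$ if $v\in W$. Now add one leaf at a time and use (F1), as in the
tree-graph inequalities of~\cite{AN}. For $T_0$, first condition on $\Gamma_0$.

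(c) Let $v$ be the endpoint of $\eta$ and work in a finite box. Deleting the arrow
at $v$ maps at most $2d$ spanning trees to each forest rooted at $\{\partial,v\}$.
The number of these forests divided by the number of spanning trees is an effective
resistance, and is at most $G(0,0)/(2d)$. By (F1) we may therefore take $w(\eta)$ to
be $G(0,0)$ times the probability that $\eta$ is the path from $0$ in $F_{\{v\}}$.
The sum is bounded by (b) and translation invariance.
\end{proof}

\subsection{Long paths}

A time $t$ is a \emph{cut time} of a walk $X$ if $X[0,t]$ and $X(t,\infty)$ are
disjoint. In that case the future in $F^X$ of every vertex of $X[0,t]$ passes
through $X_t$.

\begin{lemma}\label{lem:geom}
Let $\rho\ge1$.
\begin{enumerate}[(a)]
\item For $t\ge\rho^2$, the number of vertices of height at least $2\rho^2$ in
  $\bigcup_{z\in Q(0,\rho)}\Gamma_z[0,t]$ is $\prec\rho^{d-4}t$.
\item For $t\le\rho^2$, every component of $F$ has $\prec\rho^4/t$ vertices of
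  height at least $t$ in $Q(0,\rho)$.
\item For $t\ge2\rho^2$, the probability that $Q(0,\rho)$ contains a vertex at
  finite forest distance at least $t$ from $0$ is $\prec(\rho^2/t)^{1/2}$. The
  probability that it contains such a vertex of $T_0$ is
  $\prec t^{-1}(\rho^2/t)^{1/2}$.
\item A given interval of length $t\ge\sqrt N$ contains no cut time of a walk with
  probability $\prec t^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each vertex in question is $\Gamma_z(i)$ for some $|z|\prec\rho$ and
$2\rho^2\le i\le2t$. Indeed, if the original index is too small, we can go back
$2\rho^2$ steps in the past of the vertex. Among these $z$, choose a maximal set
with mutual forest distances above $2\rho^2$. The balls $\ball(z,\rho^2)$ are
disjoint, so by (F3) the set has $\prec\rho^{d-4}$ elements. The first $4t$ steps of
their futures cover all vertices in question.

(b) Put $\phi(v)=(1+|v|/\rho)^{2-d}$. As $2d-4>d$,
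\[ \sum_{y\in Q(0,\rho)}G(y,v)+\sum_y\phi(y)^2G(y,v)\le C\rho^2\phi(v),\qquad
   \sum_v\phi(v)^2\le C\rho^d. \]
By (F1), the probability that $p$ futures merge according to a given binary tree, at
given vertices, is at most the product of the Green functions along its $2p-2$
edges. Summing from the leaves gives
$\E\sum_K|K\cap Q(0,\rho)|^p\le C_p\rho^{4p+d-4}$, where $K$ runs over the
components. Hence $\max_K|K\cap Q(0,\rho)|\prec\rho^4$. Each vertex to be counted is
$\Gamma_z(t)$ with $z\in K$ and $|z|\prec\rho$. A maximal set of such $z$ with mutual
forest distances above $t$ has $\prec\rho^4/t^2$ elements, and each accounts for at
most $2t+1$ vertices.

(c) If $z$ is such a vertex, then the $\succ\rho^4$ vertices of $\ball(z,\rho^2)$
have norm $\prec\rho$ and satisfy the same condition with $t/2$ in place of $t$. By
(F1), a fixed $y$ does so with probability at most
$\sum_{j\ge t/2}(j+1)p_j(y,0)\le Ct^{2-d/2}$ in the first case, and at most
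$\sum_{j\ge t/2}p_j(y,0)\le Ct^{1-d/2}$ in the second. Apply Markov's inequality.

(d) Divide the interval into $\log^2N$ windows of length $2u$. The midpoint of a
window is a cut time for that window with probability at least $c>0$, since two
walks avoid each other with positive probability~\cite{Lawler}. These events are
independent. A loop longer than $u$ spans a given midpoint with probability at most
$\sum_{j>u}jp_j(0,0)\le Cu^{-1/2}$.
\end{proof}

\section{Concentration for Thin Patterns}\label{sec:conc}

\begin{definition}
A \emph{pattern} is a finite subtree of $\Z^d$ rooted at $0$, together with a
measurable condition on the labels of its vertices. It \emph{occurs at} $y$ if its
translate by $y$ is a subtree of $T_y$ whose labels satisfy the condition.
\end{definition}

A pattern of height $n$ occurs with probability at most about $1/n$. The following
bound is thus polynomially smaller than the square of the largest possible mean.
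The number of patterns plays no role.

\begin{proposition}\label{prop:conc}
There is an $\eps_0>0$ with the following property. Take any family of patterns,
each of height at least $n$ and with at most $n^{1+\eps_0}$ vertices. Let $I_y$
indicate that one of them occurs at $y$, and put $q=\E I_0$. Let $h\ge0$ be
supported in $Q(0,n^{1/2+\eps_0})$, with $\sum_yh(y)\le1$ and
$h\le n^{-d/2+\eps_0}$. Then $M=\sum_yh(y)I_y$ satisfies
\[ \V M\le n^{-1-1/100}q+O(n^{-K})\qquad\text{for every }K, \]
uniformly in the family and in $h$.
\end{proposition}

\begin{proof}
Write $\eps=\eps_0$ and take $N=n$. Covering the support of $h$ by balls of radius
$\sqrt n/2$, Lemma~\ref{lem:geom}(a) gives $M\prec n^{-1+O(\eps)}$. Put
\[ L=n^{24/25},\qquad\Lambda=Q(0,n^{1/2+2\eps}),\qquad m=|\Lambda|L^{-2}n^\eps. \]
Choose $x_1,\dots,x_m$ independently and uniformly in $\Lambda$. Let $\cF_i$ be
generated by $x_1,\dots,x_i$ and their futures, and let $W_i$ be the union of these
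futures. With $\Delta_i=\E(M\mid\cF_i)-\E(M\mid\cF_{i-1})$, we have
\[ \V M=\sum_i\E(\Delta_i^-)^2+\sum_i\E(\Delta_i^+)^2+\E\,\V(M\mid\cF_m). \]
We bound each of the three terms by $n^{-1-1/50+O(\eps)}q$.

\emph{Negative increments.} Whenever $I_y=1$, select one occurrence $S_y$. For an
independent walk $Y$, put
\[ J=\sum_yh(y)I_y\one\{Y\text{ hits }S_y\}. \]
Start $Y$ at $x_i$ and redirect $F$ along $Y$ until it hits $W_{i-1}$. By (F1) and
Proposition~\ref{prop:redirect}, this preserves the conditional law given
$\cF_{i-1}$. It lowers $M$ by at most $J$, and the new future of $x_i$ is
conditionally independent of the old forest. Jensen's inequality gives
$\E(\Delta_i^-)^p\le\E J^p$ for $p=1,2$. Since
$\sum_{x\in\Lambda}G(x,z)\le Cn^{1+4\eps}$,
\begin{equation}\label{eq:J}
  m\,\E J\le m\,q\,n^{1+\eps}\,Cn^{1+4\eps}/|\Lambda|\le n^{2/25+O(\eps)}q.
\end{equation}

Now start the walk at any $z$ of polynomial norm, and let $\rho=n^{2/5}$. By
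Lemma~\ref{lem:geom}(a), the $y$ for which $S_y$ meets $Q(z,\rho)$ have total weight
$\prec\rho^{d-4}n^{1-d/2+2\eps}\le n^{-11/10+2\eps}$. The other $y$ contribute at
most $CMn^{1+\eps}\rho^{2-d}\prec n^{-6/5+O(\eps)}$ to $\E_z(J\mid F)$. Expand $J^2$
and apply the strong Markov property at the earlier of the two hitting times. This
gives $\E J^2\le n^{-11/10+O(\eps)}\E J$, and \eqref{eq:J} yields the desired bound.

\emph{Positive increments.} By (F2), we can couple forests $F'$ and $F$, having the
conditional laws given $\cF_i$ and $\cF_{i-1}$, so that every arrow of $F'$ that
starts outside $W_i\setminus W_{i-1}$ is an unoriented edge of $F$. If $z$ is not in
the $F'$-component of $x_i$, its future in $F'$ is an infinite ray of $F$. By
one-endedness, this ray is its future in $F$. Hence all occurrences in $F'$ outside
that component are present in $F$. Lemma~\ref{lem:geom}(b) gives
$\Delta_i^+\prec n^{1-d/2+O(\eps)}$. As $\E\Delta_i^+=\E\Delta_i^-\le\E J$, the bound
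again follows from \eqref{eq:J}.

\emph{The conditional variance.} Put $W=W_m$. By (F3), w.o.p.\ every ball
$\ball(z,L)$ with $z\in\frac34\Lambda$ contains some $x_i$. Then $\Gamma_z$ reaches
$W$ within $L$ steps. Let $\rho'=\sqrt L\,n^{\eps/2}$. By (F1), w.o.p.\ $W$ is such
that a walk from any of these $z$ first hits $W$ inside $Q(z,\rho')$ with
probability at least $1/2$. For a suitable constant $C$, a walk outside
$Q(z,C\rho')$ returns to $Q(z,\rho')$ with probability at most $1/4$. So the walk
hits $W$ before leaving $Q(z,C\rho')$ with probability at least $1/4$. By iteration,
a walk from $z\in\frac12\Lambda$ hits $W$ before leaving $Q(z,\rho)$ w.o.p., where
now $\rho=\sqrt L\,n^\eps$.

Given $\cF_m$, place independent stacks at the vertices outside $W$. Define a
partial forest $\hat F$ as follows. It has the known arrows on $W$. If the walk from
$z\notin W$, reading the stacks from the top, hits $W$ before leaving $Q(z,\rho)$,
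then $z$ gets the first arrow of its loop erasure. By (F1), these arrows belong to
the forest that the stacks generate in any large box. Passing to the limit, we may
assume $\hat F\subseteq F$.

Let $W^*$ be the set of $y\in W$ whose past contains a path of $n/2$ steps inside
$W$. Let $\hat I_y$ indicate an occurrence at $y$ in $\hat F$. By the above, w.o.p.
\[ M=\hat M:=\sum_{y\in W^*}h(y)\hat I_y. \]
Given $\cF_m$, the variable $\hat I_y$ depends only on the stacks and labels in
$U_y$, the $2\rho$-neighborhood of $\{v\in W:y\in\Gamma_v[0,n^{1+\eps}]\}$. Reveal
the sites one by one. The martingale increment at $z$ involves only those $y$ with
$z\in U_y$, so the Cauchy--Schwarz inequality gives
\[ \V(\hat M\mid\cF_m)\le\Bigl(\max_z\sum_{y\in W^*:\,z\in U_y}h(y)\Bigr)
   \sum_{y\in W^*}h(y)\,\V(\hat I_y\mid\cF_m). \]
By Lemma~\ref{lem:geom}(a), the first factor is
$\prec\rho^{d-4}n^{1-d/2+2\eps}\le n^{-1-1/50+O(\eps)}$. The second has mean at most
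$q$. Choosing $\eps$ small completes the proof.
\end{proof}

\section{How Branches Merge}\label{sec:merge}

Fix $\gamma>0$ small compared with $\eps_0$, and then $\eps>0$ small compared with
$\gamma$. Put $\delta=\eps/2$ and $\theta=\delta/100$.

A \emph{property} $\cA$ is a measurable set of finite labeled rooted trees such that
every tree with a subtree in $\cA$ is itself in $\cA$. Subtrees inherit the
orientation but need not contain the root. We call $v$ an \emph{$\cA$-vertex} if
$T_v\in\cA$, and a \emph{source} of $\cA$ if, in addition, none of its children is an
$\cA$-vertex. A \emph{witness} for $v$ is a subtree of $T_v$ that contains $v$ and
belongs to $\cA$.

Let $q(\cA)$ and $b(\cA)$ be the probabilities that the origin is an $\cA$-vertex
and a source, respectively. Our main object is the symmetric quantity
\[ B(\cA,\cB)=\E\,\#\{(u,v):u\ne v\text{ are children of }0,\ T_u\in\cA,\
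   T_v\in\cB\}. \]

\begin{definition}
A label is \emph{small} if it is at most $N^{-2+3\theta}$. A vertex is \emph{heavy}
if its past has a small label within depth $N^{1-\theta}$. It is \emph{special} if
it has a small label or two heavy children. A property is \emph{$N$-regular} if the
following hold w.o.p.
\begin{enumerate}[(i)]
\item If the origin is a source, then it is special.
\item If the origin has the property, then it has a witness with at most
  $N^\theta\max\{N,\hgt(0)\}$ vertices.
\end{enumerate}
\end{definition}

By (F3), vertices of height at least $N^{1-\theta}$ are heavy w.o.p. Together with
(i), this shows that vertices with a regular property are heavy w.o.p. When we count
configurations by Corollary~\ref{cor:wire}(b), a heavy endpoint costs a factor
$CN^{-1+2\theta}$ and a special endpoint costs $CN^{-2+4\theta}$.

\subsection{The factorization}

\begin{proposition}\label{prop:merge}
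For $N$-regular properties $\cA$ and $\cB$,
\[ B(\cA,\cB)=q(\cA)\mu(\cB)+O(N^{-2-\delta}), \]
where $\mu(\cB)$ depends only on $\cB$ and $N$.
\end{proposition}

\begin{proof}
Put
\[ n=N^{1-\eps},\qquad s=N^{1-\gamma},\qquad\rho=\sqrt s\,N^\eps,\qquad
   w_i=(n-|i-2n|)^+/n^2. \]
The weights $w_i$ sum to $1$. The \emph{side trees} with index $i$ are the pasts of
the children of $\Gamma_0(i)$ other than $\Gamma_0(i-1)$. Let $D_i$ be the number of
them that belong to $\cB$, and define
\[ A=\#\{\cA\text{-vertices at depth }n\text{ in }T_0\},\qquad
   Z=\sum_iw_iD_i,\qquad\mu(\cB)=\E Z. \]
Note that $\E A=q(\cA)$. By (F3), there are $\prec N^\theta$ small labels in
$\ball(0,6N^{1-\theta})$. Therefore
\begin{equation}\label{eq:few}
  \text{any set of incomparable heavy vertices in $\ball(0,5n)$ has
  $\prec N^\theta$ elements.}
\end{equation}
In particular, $A\prec N^\theta$ and $Z\prec N^\theta/n$.

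\emph{Step 1: moving away from the junction.} By translation invariance, $\E(AD_i)$
is obtained from $B(\cA,\cB)$ by replacing $\one\{T_u\in\cA\}$ with the number of
$\cA$-vertices at depth $n+i-1$ in $T_u$. The two differ by at most $2d$ times the
number of vertices up to that depth that are sources or have two $\cA$-children.
W.o.p.\ these vertices are special and $v$ is heavy. Hence
\[ B(\cA,\cB)=\E(AZ)+O(nN^{-3+6\theta})=\E(AZ)+O(N^{-2-\delta}). \]
It remains to prove
\begin{equation}\label{eq:cov}
  \E(AZ)=\E A\,\E Z+O(N^{-2-\gamma/8+O(\eps)}).
\end{equation}
We evaluate $A$ and $Z$ in $F^X$, where $X$ is an independent walk from $0$. This is
allowed by Proposition~\ref{prop:redirect}. W.o.p.\ $X[0,s]\subseteq Q(0,\rho)$.

\emph{Step 2: an averaging inequality.} Let $\sigma$ be the last visit to $0$ up to
time $s/4$. Let $\cT$ be the event that some vertex of $X[0,\sigma]$ has height at
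least $n/2$ in $F$. Let $f\ge0$ be a polynomially bounded function of the labeled
forest $F$, and write $f(x)$ for its value on the forest seen from $x$. We claim
that
\begin{equation}\label{eq:avg}
  \E\bigl(\one_\cT f(X_t)\bigr)\le N^{-1+O(\eps)}\|f\|_2
  \qquad(s/2\le t\le s).
\end{equation}
Given $X[0,s/4]$, the point probabilities of $X_t$ are at most $Cs^{-d/2}$. The left
side is thus at most
\begin{multline*}
  Cs^{-d/2}\sum_zG(0,z)^2\,\E\Bigl(\one\{\hgt(z)\ge n/2\}
  \sum_{x\in Q(z,2\rho)}f(x)\Bigr)\\
  \le Cs^{-d/2}\,\E\bigl(f(0)\,\#\{z\in Q(0,2\rho):\hgt(z)\ge n/2\}\bigr).
\end{multline*}
Apply Proposition~\ref{prop:conc} at scale $s$ to the paths of $n/2$ steps. With
\eqref{eq:height}, it shows that the last count has $L^2$-norm at most
$\rho^dN^{-1+O(\eps)}$. This proves \eqref{eq:avg}.

\emph{Step 3: $A$ depends on the beginning of the walk.} Let $T^*$ be the tree of $0$
in $F^{X[0,\sigma]}$. A \emph{candidate} is a vertex at depth $n$ in $T^*$ that is an
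$\cA$-vertex of $F$. In $F$, each candidate lies at depth at least $n/2$ in the past
of a vertex of $X[0,\sigma]$. Let $\hat A$ be the number of candidates whose path to
$0$ avoids $X(\sigma,s/2]$, truncated at $N^{2\theta}$. Then $\hat A$ is determined by
the labeled forest $F$ and $X[0,s/2]$, and $\hat A\le N^{2\theta}\one_\cT$.

As in the proof of Corollary~\ref{cor:wire}(b), the expected number of candidates is
at most $Cq(\cA)\le CN^{-1+2\theta}$. For each candidate, take its path to $0$ and,
if there is one, a witness in $F$ with at most $N^{1+2\gamma}$ vertices. Let $\Sigma$
be the union of these sets. It does not depend on the walk after time $s/4$, and
$\E|\Sigma|\le N^{O(\gamma)}$. We discard four events.
\begin{itemize}
\item $X$ returns to $0$ after time $s/4$. The probability is $O(s^{1-d/2})$.
\item For some $z\in X[0,\sigma]$, the past of $z$ in $F$ has a vertex of depth at
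  least $n/2$ in $Q(z,2\rho)$. By Lemma~\ref{lem:geom}(c), the probability is at
  most $N^{-1-\gamma/2+O(\eps)}$.
\item Some candidate has height above $N^{1+\gamma}$ in $F$. By \eqref{eq:height},
  the probability is $\prec N^{-1-\gamma}$.
\item $X[s/2,\infty)$ hits $\Sigma$. The probability is at most
  $Cs^{1-d/2}\E|\Sigma|\le N^{-3/2+O(\gamma)}$.
\end{itemize}
Outside these events, the past of $0$ in $F^X$ consists of the vertices of $T^*$
whose path to $0$ avoids $X(\sigma,\infty)$. At depth $n$ and beyond, it uses only
arrows of $F$. So every vertex counted by $A$ is a candidate whose path avoids
$X(\sigma,s/2]$. Conversely, such a candidate w.o.p.\ has a witness in $\Sigma$. This
witness avoids $Q(0,\rho)$, hence the whole walk, and the path to $0$ survives as
well. So the candidate is counted by $A$. In view of \eqref{eq:few},
\begin{equation}\label{eq:A}
  \P(A\ne\hat A)\le N^{-1-\gamma/2+O(\eps)}.
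\end{equation}

\emph{Step 4: $Z$ depends on the rest of the walk.} Let $F'=F^{X[s,\infty)}$. Define
$Z'$ like $Z$, but along the future $\Gamma'$ of $X_s$ in $F'$. Put
$t=N^{1-\gamma/2}$. Call a vertex $x$ \emph{crowded} if $Q(x,2\rho)$ contains a vertex
at finite forest distance at least $t$ from $x$.

Suppose that $X_s$ is not crowded in $F'$. The forests $F^X$ and $F'$ differ only on
$X[0,s]\subseteq Q(X_s,2\rho)$, and this set does not meet the side trees of $\Gamma'$
with index at least $t$. In $F^X$, the path from a vertex of $X[0,s]$ reaches
$X[0,s]\cap X[s,\infty)$ within $s$ steps and then follows $F'$. It joins $\Gamma'$,
because there are infinitely many cut times. As $X_s$ is not crowded, it does so
within $t$ further steps and at an index below $t$.

Thus $Z$ and $Z'$ involve the same side trees, with indices shifted by at most
$s+t$. Since $|w_{i+1}-w_i|\le n^{-2}$, we get from \eqref{eq:few} that, in all
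cases,
\[ |Z-Z'|\prec\frac{N^\theta}n\Bigl(\frac{s+t}n+
   \one\{X_s\text{ is crowded in }F'\}\Bigr). \]
By Lemma~\ref{lem:geom}(c), the conditional probability given $F$ that the starting
point of a walk is crowded after redirection has $L^2$-norm at most
$N^{-\gamma/8+O(\eps)}$. So \eqref{eq:avg} gives
\begin{equation}\label{eq:Z}
  \E\bigl(\hat A\,|Z-Z'|\bigr)\le N^{-2-\gamma/8+O(\eps)}.
\end{equation}

\emph{Step 5: the rest of the walk sees the average forest.} Let $Y$ be a walk from
$x$, and let $Z^Y$ be the value of $Z$ along the future $\Gamma$ of $x$ in $F^Y$. Put
\[ \Phi(x)=\E_x(Z^Y\mid F),\qquad\Psi(x)=\sum_yp_{s/2}(x,y)\Phi(y), \]
where the conditioning includes the labels. Then $\E\Psi=\mu(\cB)$, and we claim
\begin{equation}\label{eq:Psi}
  \|\Psi-\mu(\cB)\|_2\le N^{-1-\gamma/2+O(\eps)}.
\end{equation}

Consider the vertices $z\in Y[0,N^{1+\gamma}]$ whose future in $F^Y$ joins $\Gamma$
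within $s$ steps, say at index $i(z)$. These data depend on $Y$ alone. For a
neighbor $v$ of $z$ that is not on $Y$, let $I_{z,v}$ indicate the following event in
$F$: the parent of $v$ is $z$, and $v$ has a $\cB$-witness that avoids $Y$, has height
at least $s$, and has at most $N^{1+2\gamma}$ vertices. Put
\[ \tilde Z=\sum_{z,v}w_{i(z)}I_{z,v}. \]
The vertices $v$ that contribute are incomparable $\cB$-vertices of $F^Y$, so
$\tilde Z\prec N^\theta/n$. To compare $\tilde Z$ with $Z^Y$, we discard four more
events.
\begin{itemize}
\item $Y$ visits $\Gamma(3n)$ after time $N^{1+\gamma}$. Given $\Gamma$, each erased
  loop has length $j$ with probability at most $p_j(0,0)$. The last visit thus has
  mean $O(n)$, and the probability is $O(N^{-\gamma})$.
\item Some interval of length $s$ in $[0,2N^{1+\gamma}]$ has no cut time. By
  Lemma~\ref{lem:geom}(d), the probability is at most $N^{-1/2+O(\gamma)}$.
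\item A side tree with index at most $3n$ has a special vertex within depth $3s$.
  The probability is $O(nsN^{-2+4\theta})=O(N^{-\gamma})$.
\item Such a side tree has height above $N^{1+\gamma}$. It then has
  $\succ N^{2+2\gamma}$ vertices within that depth, so by
  Corollary~\ref{cor:wire}(b) the probability is $\prec N^{-\gamma}$.
\end{itemize}
Outside these events, all vertices of $Y$ in the relevant side trees are among the
$z$ considered above. W.o.p., the $\cB$-vertices of a side tree in $\cB$ form a
single chain down to depth $3s$. The first vertex $v$ of this chain that is not on
$Y$ has a witness of the required kind: follow the chain for $s$ more steps and
attach a witness given by (ii). No other vertex contributes to $\tilde Z$. So
$\tilde Z=Z^Y$, and we conclude that
$\E|\tilde Z-Z^Y|\le N^{-1-\gamma+O(\eps)}$.

Define $\tilde\Psi$ like $\Psi$, with $\tilde Z$ in place of $Z^Y$. Fix the increments
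of $Y$ and the positions of $z$ and $v$ relative to its starting point. Then
$I_{z,v}$ indicates the occurrence at $z$ of a pattern from a fixed family, and its
mean is at most $q(\cB)\le CN^{-1+2\theta}$. We average over the starting point with
weights $p_{s/2}$, whose mass outside $Q(0,\rho)$ is negligible. By
Proposition~\ref{prop:conc} at scale $s$, the average has standard deviation at most
$N^{-1-1/200+O(\gamma)}$. Since $\sum_{z,v}w_{i(z)}\le N^{O(\gamma)}$, Minkowski's
inequality gives a bound of the same form for $\tilde\Psi$. Hence
$\|\Psi-\mu(\cB)\|_1\le N^{-1-\gamma+O(\eps)}$. Together with
$\Psi\prec N^\theta/n$, this proves \eqref{eq:Psi}.

\emph{Step 6: conclusion.} By the Markov property,
$\E(\hat AZ')=\E(\hat A\,\Psi(X_{s/2}))$. By \eqref{eq:avg} and \eqref{eq:Psi}, this
equals $\mu(\cB)\E\hat A+O(N^{-2-\gamma/2+O(\eps)})$. Now \eqref{eq:few},
\eqref{eq:A} and \eqref{eq:Z} give \eqref{eq:cov}.
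\end{proof}

\subsection{The effect of one reduction}

Let $0\le\lambda\le N^{-2+3\theta}$, and suppose that $\cA$ contains all trees with a
label below $\lambda$. Let $\cA'\subseteq\cA$ be the property of containing two
incomparable $\cA$-vertices or a label below $\lambda$. For $\lambda=0$, passing from
$\cA$ to $\cA'$ is one reduction of the forest of $\cA$-vertices.

\begin{corollary}\label{cor:step}
If $\cA$ and $\cA'$ are $N$-regular, then
\begin{align}
  2b(\cA)&=B(\cA,\cA)+O(N^{-3+6\theta}),\label{eq:leaves}\\
  2B(\cA',\cA)&=B(\cA,\cA)+2\lambda+O(N^{-3+6\theta}).\label{eq:balance}
\end{align}
If in addition $\lambda=0$ and $q(\cA)\ge N^{-1-\theta}$, then
\[ q(\cA')=\frac{q(\cA)}2\bigl(1+O(N^{-\delta/2})\bigr),\qquad
   b(\cA')=\frac{b(\cA)}4\bigl(1+O(N^{-\delta/2})\bigr). \]
\end{corollary}

\begin{proof}
With probability $1-O(N^{-3+6\theta})$, the origin has at most two heavy children,
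and none if its label is small. Let $k$ be its number of $\cA$-children. Then
$\E k=q(\cA)=\P(k\ge1)+b(\cA)$. Thus $b(\cA)=\E(k-1)^+$, which gives
\eqref{eq:leaves}.

Up to the same error, the origin is a source of $\cA'$ exactly when its label is
below $\lambda$ or it has two children in $\cA\setminus\cA'$. Hence
\[ 2b(\cA')=2\lambda+B(\cA,\cA)-2B(\cA',\cA)+B(\cA',\cA')+O(N^{-3+6\theta}). \]
Comparing this with \eqref{eq:leaves} for $\cA'$ gives \eqref{eq:balance}.

For the last part, note that $q(\cA)\le\P(\hgt(0)\ge t)+t\,b(\cA)$. Taking
$t=N^{1+2\theta}$ gives $b(\cA)\ge N^{-2-3\theta}/2$. The error in
Proposition~\ref{prop:merge} is therefore $O(N^{-\delta/2})$ relative to
$B(\cA,\cA)$. Up to such relative errors, \eqref{eq:balance} says that
$2q(\cA')\mu(\cA)=q(\cA)\mu(\cA)$. In the same sense,
\[ B(\cA',\cA')=\frac{q(\cA')}{q(\cA)}B(\cA,\cA')=\frac14B(\cA,\cA).\qedhere \]
\end{proof}

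\begin{remark}
An analogue of \eqref{eq:balance} with $\lambda=0$ appears for Kingman's coalescent
in \cite[Proposition~1]{KZ17}. There it is combined with the Cauchy--Schwarz
inequality to bound the Horton ratio by $4$.
\end{remark}

\section{The Register Function and the Height}\label{sec:apriori}

To show that $\{\Reg\ge r\}$ is regular, we need $2^{\Reg}$ to be comparable with the
height, outside an event of negligible probability. We obtain this by crossing a
limited range of scales at a time. On such a range, regularity is automatic.

Let $L$ be large, and call a vertex \emph{sampled} if its label is at most $L^{-2}$.
Let $\Reg_L$ be the register function of the subtree spanned by the root and the
sampled vertices, or $-\infty$ if there are none. Put $\cA_m=\{\Reg_L\ge m\}$, so
that $\cA_{m+1}=\cA_m'$ with $\lambda=0$.

For $2^m\le L^{\theta/2}$, the property $\cA_m$ is $L$-regular. Indeed, a union of
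$2^m$ paths serves as a witness, and a source is either sampled or has two children
with sampled vertices in their pasts. The number of sampled vertices within depth
$L$ in $T_0$ has mean about $1/L$ and is $\prec1$. With \eqref{eq:height}, this gives
$q(\cA_0)=L^{-1+o(1)}$. By Corollary~\ref{cor:step} and induction,
\begin{equation}\label{eq:sampled}
  q(\cA_m)=2^{-m}L^{-1+o(1)}\qquad(2^m\le L^{\theta/2}).
\end{equation}
We put $\alpha=\theta/8$ and turn \eqref{eq:sampled} into two tail bounds.

\subsection{Low trees have a small register function}

\begin{proposition}\label{prop:upper}
Let $L\le H\le L^{1+2\alpha}$. On the event $\hgt(0)\le H$ we have
$2^{\Reg_L(T_0)}\prec H/L$.
\end{proposition}

\begin{proof}
Fix $0<\kappa<\alpha$, and let $m$ be minimal with $2^m\ge HL^{-1+2\kappa}$. Say that
$v$ has \emph{level} $0$ if $T_v$, truncated at depth $H$, is in $\cA_m$. Say that $v$
has level $i+1$ if the pasts of two of its children each contain a vertex of level
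$i$ at distance between $4L$ and $H$ from $v$. Let $\cC_i$ be the set of vertices
whose past has a vertex of level $i$ at depth between $L$ and $H$.

For fixed $i$, membership in $\cC_i$ is the occurrence of a pattern of height at
least $L$ with $O(2^mH)$ vertices. Put $\pi_i=\P(0\text{ has level }i)$ and
$c_i=\P(0\in\cC_i)$. Then $c_i\le H\pi_i$, and $Hc_0\le L^{-\kappa}$ by
\eqref{eq:sampled}. We claim that, up to a negligible term,
\begin{equation}\label{eq:contract}
  \pi_{i+1}\le L^{o(1)}\bigl(c_i^2+L^{-1-1/100}c_i\bigr).
\end{equation}

Move one of the two children to the origin. Then $L\pi_{i+1}$ is at most the sum
over $y$ of the probability of the following event: $0\in\cC_i$, the future of $y$
joins $\Gamma_0$ at $\Gamma_0(1)$ after $j\in(L,2L]$ steps, and $T_y$ has a vertex of
level $i$ at depth between $2L$ and $H$. We may assume $|y|\le R:=L^{1/2+\kappa'}$,
with $\kappa'>0$ arbitrarily small.

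Given $\Gamma_0$, the condition on $\Gamma_y$ has probability at most $CL^{1-d/2}$.
Given both futures, by (F2) the probability of the other two conditions is at most
their probability in $F_{\Gamma_0\cup\{y\}}$. Obtain this forest from $F$ by
redirecting along a loop at $y$. The tree at $0$ can only shrink. If the loop has at
most $L$ steps, the condition at $y$ forces some vertex of the loop to belong to
$\cC_i$ in $F$. The loop is longer with probability at most $CL^{1-d/2}$. Therefore
\[ \pi_{i+1}\le CL^{-d/2}\Bigl(\sum_{|z|\le2R}\P(0\in\cC_i,\ z\in\cC_i)
   +R^dL^{1-d/2}c_i\Bigr). \]
The sum is at most $CR^d\,\E M^2$, where $M$ is the proportion of $Q(0,4R)$ that lies
in $\cC_i$. Proposition~\ref{prop:conc} gives \eqref{eq:contract}. By induction,
$H^2\pi_i\le L^{-i\kappa/2}$ and $Hc_i\le L^{-\kappa}$ for each fixed $i\ge1$ and
large $L$.

Next, any set of incomparable $\cA_0$-vertices within depth $4L$ of a given vertex
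has $\prec1$ elements. This follows from (F3), since each of them has either a
sampled vertex or $\succ L^2$ vertices within depth $L$ in its past. Fix a large $k$
and put $t=(\kappa/k)\log_2L$. We show by induction that, w.o.p., a past of height at
most $H$ with $\Reg_L\ge m+it$ contains a vertex of level $i$, for $i\le k$.

This is clear for $i=0$. If $\Reg_L\ge m+(i+1)t$, some vertex $v$ has two children
whose pasts each contain $2^{t-1}$ incomparable vertices with $\Reg_L\ge m+it$. Each
past then contains as many incomparable vertices of level $i$. They cannot all lie
within depth $4L$ of $v$, so $v$ has level $i+1$.

It follows that $\P(\hgt(0)\le H,\ \Reg_L(T_0)\ge m+\kappa\log_2L)\le(H+1)\pi_k$, up to
a negligible term. As $k$ and $\kappa$ are arbitrary, the proposition follows.
\end{proof}

\subsection{High trees have a large register function}

\begin{proposition}\label{prop:lower}
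Let $H=L^{1+\alpha}$. On the event $\hgt(0)\ge H$, the tree $T_0$ truncated at depth
$H$ satisfies $2^{\Reg_L}\succ H/L$.
\end{proposition}

\begin{proof}
Let $C_1$ be a large constant and let $\kappa>0$ be sufficiently small. Choose $m$ so
that $N:=2^mL$ is within a factor $2$ of $H^{1-2C_1\kappa}$. Put
$T=N^{1+C_1\kappa}$, $R=N^{1/2+2\kappa}$ and $q=q(\cA_m)=N^{-1+o(1)}$.

Call a label \emph{rare} if it is at most $N^{-2+3\kappa}$. Vertices with rare labels
are sampled. A tree rooted at $y$ is \emph{good} if it belongs to $\cA_m$, has only
sampled leaves, has height at most $N^{1+2\kappa}$, lies in $Q(y,R)$, and contains a
rare label. By Proposition~\ref{prop:upper}, an $\cA_m$-vertex w.o.p.\ has height at
least $N^{1-\kappa}$, and thus a rare label in its past. By \eqref{eq:height} and
(F3), a good tree occurs at $0$ with probability at least $q/2$.

Call a self-avoiding path $\eta$ of $T$ steps \emph{tame} if its subpaths of $N$ steps
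have diameter at most $R$, and $|\eta\cap Q(x,\rho)|\le\rho^2N^\kappa$ for all $x$ and
$\rho\ge1$. The path $\Gamma_0[0,T]$ is tame w.o.p., by (F3) and because the time that
a walk spends in a ball has an exponential tail on the scale $\rho^2$.

Fix a tame $\eta$. Among its first $T-N$ vertices we can choose
$N^{(C_1-6)\kappa}$ points $x_k$ with mutual distances above $6R$. Let $\eta_k$ consist
of the $N$ vertices after $x_k$. Let $V_k$ be the number of $y\in Q(x_k,2R)$ such
that, in $F_\eta$, a good tree occurs at $y$ and the path from $y$ reaches $\eta$
within $N$ steps without leaving $Q(y,R)$. We claim that
\begin{equation}\label{eq:Vk}
  \P(V_k>0)\ge N^{-O(\kappa)},
\end{equation}
with a constant that does not depend on $C_1$.

For the first moment, couple $F$ and $F_\eta$ as in Corollary~\ref{cor:wire}(a). Let
$Y$ be an independent walk from $y$, and let $\sigma$ be its last visit to $y$ up to
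time $N/4$. Let $\Sigma$ consist of $Y[0,\sigma]$ and of the paths to $y$ in
$F^{Y[0,\sigma]}$ from all sampled vertices of depth at most $N^{1+2\kappa}$. Consider
three conditions.
\begin{enumerate}[(1)]
\item $Y$ does not visit $y$ after time $N/4$, $Y[0,N]\subseteq Q(y,R)$, and a good
  tree occurs at $y$ in $F^Y$.
\item $\Sigma\cap D=\emptyset$.
\item $Y_t\in\eta_k$ for some $t\in[N/2,N]$.
\end{enumerate}
Under these conditions the good tree lies in $\Sigma$, and it avoids $D$ and
$Y(\sigma,\infty)$. So it is present when $F_\eta$ is redirected along $Y$ stopped on
$\eta$. In this forest, which has the law of $F_\eta$, the vertex $y$ is counted by
$V_k$.

Fix $t\in[N/2,N]$ and $x\in\eta_k$. By translation invariance,
$\sum_y\P((1),\,Y_t=x)=\P((1))\ge q/3$. Given $Y[0,N/4]$, the walk never returns to $y$
with probability bounded below. So Proposition~\ref{prop:redirect} and
Corollary~\ref{cor:wire}(b) give $\E|\Sigma|\le N^{O(\alpha)}$. The steps after time
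$N/4$ are independent of $\Sigma$, and $D$ is independent of both. Hence
\[ \sum_y\P(\Sigma\cap D\ne\emptyset,\ Y_t=x)\le CN^{-d/2}\,\E|\Sigma|\,\E|D|
   \le N^{-3/2+O(\alpha)}=o(q). \]
Tameness gives $\max_z\sum_{x\in\eta}G(z,x)\le CN^\kappa$, so w.o.p.\ $Y$ visits $\eta$
at most $N^{2\kappa}$ times. Summing over $t$ and $x$, we obtain
$\E V_k\ge N^{1-3\kappa}$.

For the second moment, $V_k$ is at most $N+1$ times the number of rare labels within
depth $2N^{1+2\kappa}$ in the trees of $F_\eta$ rooted in $\eta\cap Q(x_k,3R)$. There
are $O(N^{1+5\kappa})$ such roots. By Corollary~\ref{cor:wire}(b), the number of rare
labels has second moment at most $N^{O(\kappa)}$. The Cauchy--Schwarz inequality
gives \eqref{eq:Vk}.

The events $\{V_k>0\}$ are increasing in the unoriented edges of $F_\eta$, and they
depend on edges and labels in disjoint balls. By (F2), applied conditionally on the
labels, the probability that none occurs is at most $\exp(-N^\kappa)$ if $C_1$ is
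large. By Corollary~\ref{cor:wire}(c), w.o.p.\ a good tree is attached to
$\Gamma_0[0,T]$ by a path of at most $N$ steps. Now apply this to a vertex at depth
$T$ in $T_0$, and note that $T+N+N^{1+2\kappa}\le H$.
\end{proof}

We can now pass through all scales.

\begin{corollary}\label{cor:apriori}
Let $1\le t\le N^2$.
\begin{enumerate}[(a)]
\item On the event $\hgt(0)\le t$ we have $2^{\Reg(0)}\prec t$.
\item On the event $\hgt(0)\ge t$, the tree $T_0$ truncated at depth $2t$ satisfies
  $2^{\Reg}\succ t$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $\kappa>0$. Consider the scales $t^{(1+\alpha)^{-j}}$, down to the first one that
is at most $N^\kappa$. Their number is bounded in terms of $\kappa$. Let
$H=L^{1+\alpha}$ and $L$ be consecutive scales, and let $\kappa'>0$ be arbitrarily
small. All statements below hold w.o.p., for all vertices within polynomial distance.

(a) Vertices of height at least $L$ have a label below $L^{-2(1-\kappa')}$ in their
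past. Apply Proposition~\ref{prop:upper} with $L^{1-\kappa'}$ in place of $L$. In a
past of height at most $H$, these vertices thus form a subtree with register function
at most $\log_2(H/L)+o(\log N)$. The largest register function at height at most $H$
exceeds the largest one at height at most $L$ by no more than this amount plus one.
On the last scale, $\Reg(v)\le\log_2|T_v|\le3\kappa\log_2N$. Sum over the scales.

(b) In a past of height at least $H$, take the subtree spanned by the sampled
vertices within depth $H$. Its vertices with register function at least
$\kappa'\log_2N$ have $N^{\kappa'}$ sampled vertices in their pasts, so by (F3) they
have height at least $L$. By Proposition~\ref{prop:lower}, they form a subtree with
register function at least $\log_2(H/L)-2\kappa'\log_2N$. At each leaf of this subtree,
attach the tree of depth at most $2L$ obtained on the scale $L$. The register
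functions add up, and $H+2L\le2H$. Sum over the scales again.
\end{proof}

\section{The Asymptotic Behavior of the Branches}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:horton}]
Let $\mathcal R_r=\{\Reg\ge r\}$ and $N=2^r$. We check that $\mathcal R_r$ is
$N$-regular. The same argument applies to $\mathcal R_{r+j}$ for fixed $j$.

A source has two children with register function $r-1$. By
Corollary~\ref{cor:apriori}(a), they have height $\succ N$ and are heavy w.o.p. This
is condition (i).

Let $\kappa>0$, $k\le r$ and $\Reg(v)\ge k$. Then w.o.p.\ $T_v$ still has register
function at least $k$ after truncation at depth $2^{k+1}N^\kappa$. Indeed, either
nothing is cut off, or Corollary~\ref{cor:apriori}(b) applies. For $k\ge1$ there are
thus two incomparable $\mathcal R_{k-1}$-vertices within this depth. Let $s_k$ be the
number of vertices that suffices for a witness of $\mathcal R_k$. Then $s_0=1$ and
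\[ s_k\le2s_{k-1}+2^{k+2}N^\kappa. \]
So $s_r\prec N$, which gives (ii).

By Corollary~\ref{cor:apriori}(b) and \eqref{eq:height}, $q_r\ge N^{-1-o(1)}$. As
$\mathcal R_r'=\mathcal R_{r+1}$ and $b(\mathcal R_r)=b_r$, Corollary~\ref{cor:step}
gives
\[ \frac{2q_{r+1}}{q_r}=1+O(2^{-\delta r/2}),\qquad
   \frac{4b_{r+1}}{b_r}=1+O(2^{-\delta r/2}). \]
The errors are summable, and the two expansions follow.

Let $\cB$ be $N$-regular with $q_r=O(q(\cB))$. Apply Proposition~\ref{prop:merge} to
both sides of $B(\mathcal R_r,\cB)=B(\cB,\mathcal R_r)$, and use \eqref{eq:leaves} to
evaluate $\mu(\mathcal R_r)$. This gives
\begin{equation}\label{eq:mu}
  \mu(\cB)=\frac{2b_r}{q_r^2}\,q(\cB)\bigl(1+O(N^{-\delta})\bigr).
\end{equation}
By inclusion--exclusion,
\[ t_{r,j}\sim\frac{2b_r}{q_r^2}(q_{r+j}-q_{r+j+1})(q_r-q_{r+1})
   \sim2^{-j-1}b_r\sim2^{j-1}b_{r+j}.\qedhere \]
\end{proof}

For the second theorem we keep track of the size. The reduction then becomes a step
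of Newton's method for a square root. For recursively defined trees, this connection
is well known~\cite{ELS}.

\begin{proof}[Proof of Theorem~\ref{thm:law}]
Fix $\xi>0$, let $r$ be large, and put $\lambda=1-e^{-\xi b_r}$. For $r/4\le j\le r$,
let $\cB_j$ be the property of having register function at least $j$ or a label below
$\lambda$. Then $\cB_j'=\cB_{j+1}$. Both are $2^j$-regular, because a small label is
witnessed by a single path. Put
\[ y_j=\frac{q(\cB_j)}{q_j}
   =1+\frac1{q_j}\E\bigl(1-e^{-\xi b_r|T_0|};\ \Reg(0)<j\bigr). \]
We have $1\le y_j\le C2^{2\theta j}$. Inserting Proposition~\ref{prop:merge} and
\eqref{eq:mu} into \eqref{eq:balance}, and using Theorem~\ref{thm:horton}, we find
\[ y_{j+1}=y_j+\frac{\xi4^{j-r}}{y_j}+O(2^{-cr}). \]
Here and below, $c\in(0,1/2)$ may decrease from line to line. By \eqref{eq:height},
$T_0$ has a label below $\lambda$ with probability $\prec\sqrt\lambda$. So
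$y_j=1+O(2^{-cr})$ at the first index $j=r/4$.

The function $g(x)=\sqrt x\coth\sqrt x$ satisfies $g(4x)=g(x)+x/g(x)$ and
$g(x)=1+O(x)$. The map $y\mapsto y+x/y$ has Lipschitz constant at most $1+x$ on
$[1,\infty)$, and $\prod_{j\le r}(1+\xi4^{j-r})$ is bounded. Hence
\begin{equation}\label{eq:coth}
  y_j=g(\xi4^{j-r})+O(2^{-cr})\qquad(r/4\le j\le r).
\end{equation}

Let $u_r(y)=\P(b_r|T_0|>y,\ \Reg(0)<r)/q_r$. For $j=r$, \eqref{eq:coth} says that
\[ \int_0^\infty\xi e^{-\xi y}u_r(y)\,dy\longrightarrow g(\xi)-1
   =\sum_{k\ge1}\frac{2\xi}{\xi+\pi^2k^2}. \]
The functions $u_r$ are monotone. By the continuity theorem for Laplace transforms,
they converge locally uniformly on $(0,\infty)$ to
\[ u(y)=2\sum_{k\ge1}e^{-\pi^2k^2y}=\frac{\Theta(y)}{\sqrt{\pi y}}. \]
By Poisson summation, $\Theta(y)=1+O(\sqrt y)$ as $y\to0$. Also $\Theta(y)\to0$ as
$y\to\infty$.

With $y=b_rn$, we have $q_r\sim a\sqrt{y/(\beta n)}$ and
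$0\le\P(|T_0|>n)-q_ru_r(y)\le q_r$. Choosing $r$ so that $y$ is small shows that
$\P(|T_0|>n)\sim a/\sqrt{\pi\beta n}$. Therefore
\[ \P\bigl(\Reg(0)<r\bigm||T_0|>n\bigr)=\frac{q_ru_r(y)}{\P(|T_0|>n)}=\Theta(y)+o(1) \]
for $y$ in compact subsets of $(0,\infty)$. Monotonicity in $r$ makes this uniform.

For the mean, let $r=\lfloor\log_4n\rfloor$ and condition on $|T_0|>n$. By
Theorem~\ref{thm:horton}, $\Reg(0)\ge r+k$ has probability $O(2^{-k})$. By
\eqref{eq:coth} with $\xi=1$, the event $\Reg(0)<r-k$ has probability
$O(2^{-k}+2^{k-cr})$ for $k\le cr/2$. For larger $k$ its probability is negligible, by
(F3) and Corollary~\ref{cor:apriori}(b). So we may sum the first assertion and get
\[ \E\bigl(\Reg(0)\bigm||T_0|>n\bigr)=S(\beta n)+o(1),\qquad
   S(y)=\sum_{k\ge1}\bigl(1-\Theta(y/4^k)\bigr). \]
For $-1/2<\Re s<0$, the Mellin transform of $S$ is $\Theta^*(s)/(1-4^{-s})$, where
\[ \Theta^*(s)=2\pi^{-2s-1/2}\,\Gamma(s+\tfrac12)\,\zeta(2s+1)
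   =\frac1s+\gamma_E-2\log(2\pi)+O(s). \]
We shift the line of integration in the inversion formula to the right. The double
pole at $0$ contributes $\log_4y+\log_2\pi+\frac12-\gamma_E/(2\log2)$. The simple
poles at $\chi_k/2$, $k\ne0$, contribute $\psi(\log_4y)$.
\end{proof}

\begin{remark}
The convergence of $u_r$ also gives Horton's law of basin areas, in distribution:
\[ \P\bigl(|T_0|>4^ry/\beta\bigm|\Reg(0)=r\bigr)\longrightarrow u(y/4)-2u(y)
   =2\sum_{k\ge1}(-1)^{k-1}e^{-\pi^2k^2y/4}. \]
\end{remark}

\end{document}
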